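\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gott}{G\"{o}ttsche}
\newcommand{\fourtop}{L^2, LK, c_1(S)^2, c_2(S)}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{The G\"{o}ttsche-Yau-Zaslow Formula by D\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

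\begin{abstract}
Let $L$ be a sufficiently ample line bundle on a smooth complex projective surface $S$. We write the number of $r$-nodal curves in a general $\PP^r\subset|L|$ as an alternating sum of Euler characteristics of explicit coherent sheaves on $S^r$. A short induction with the Artin-Rees lemma shows that these Euler characteristics are polynomials in four Chern numbers. This gives a proof of \Gott's conjecture without Hilbert schemes, degenerations or deformation theory. As in the work of Tzeng, the \Gott-Yau-Zaslow formula then follows from Bryan and Leung's count of curves on K3 surfaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $L$ be a line bundle on a smooth complex projective surface $S$ with canonical class $K$. A node imposes one condition on the members of $|L|$. How many curves with $r$ nodes does a general $\PP^r\subset |L|$ contain?

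\Gott\ \cite{Go} predicted the shape of the answer, and Tzeng \cite{Tz} established his predictions. We give a short proof of her theorems. Recall that $L$ is \emph{$k$-very ample} if $H^0(S,L)$ surjects onto $H^0(L|_\xi)$ for all finite subschemes $\xi\subset S$ of length at most $k+1$.

\begin{theo}[\Gott's conjecture]\label{univ}
There are polynomials $T_0=1, T_1, T_2,\ldots$ in four variables over $\QQ$, with $\deg T_r=r$, for which the following holds. If $r\geq1$ and $L$ is a $(3r+2)$-very ample line bundle on a smooth projective surface $S$, then the number of $r$-nodal curves in a general $\PP^r\subset|L|$ is $T_r(\fourtop)$.
\end{theo}

The number $3r+2$ is $5$ for $r=1$ and at most $5r-1$ for $r\geq2$, so this statement contains \cite[Theorem 1.1]{Tz}. As usual, $T_0=1$ counts a single smooth curve.

Put $D=q\frac{d}{dq}$, $G_2=-\frac1{24}+\sum_{n>0}\big(\sum_{d|n}d\big)q^n$ and $\Delta=q\prod_{k>0}(1-q^k)^{24}$.

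\begin{theo}[The \Gott-Yau-Zaslow formula]\label{gyz}
There are series $B_1,B_2\in1+q\QQ[[q]]$ such that, for all $S$ and $L$,
$$\sum_{r\geq0}T_r(\fourtop)\,(DG_2)^r=
\frac{(DG_2/q)^{\chi(L)}\,B_1^{K^2}B_2^{LK}}{(\Delta\, D^2G_2/q^2)^{\chi(\cO_S)/2}}.$$
\end{theo}

\subsection{Background}
Vainsencher \cite{Va} found the polynomials $T_r$ for $r\leq6$, and Kleiman and Piene \cite{KP} reached $r=8$. These computations and the Yau-Zaslow formula \cite{YZ} led \Gott\ to his conjectures. Bryan and Leung \cite{BL} settled the case of primitive classes on K3 surfaces. Liu \cite{Liu} treated the universality statement by symplectic methods and Kazarian \cite{Ka} by topological ones; see Ohmoto \cite{Oh} for an algebraic development of the latter approach.

Tzeng's proof combines algebraic cobordism with a degeneration formula for Hilbert schemes of points. Kool, Shende and Thomas \cite{KST} found a shorter proof of universality, which needs $L$ to be only $r$-very ample. It rests on three substantial inputs: the equigeneric and equisingular deformation theory of plane curve singularities, the BPS expansion of Pandharipande and Thomas for Hilbert schemes of singular curves, and the recursion of Ellingsrud, \Gott\ and Lehn \cite{EGL} on nested Hilbert schemes. Both proofs are surveyed by Bastianelli and Dedieu \cite{BD}.

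Other singularity types were treated by Li and Tzeng \cite{LT} and by Rennemo \cite{Re}. Rennemo's proof, which builds on J.~Li \cite{Li}, is the closest to ours, and we owe to these two papers the principle that universality comes from the local nature of a construction over $S^r$. Rennemo concentrates a cohomology class near the small diagonal by inclusion-exclusion, lifts it to relative cohomology, and compares it with a model built from the tangent bundle. With coherent sheaves in place of cohomology classes, none of these steps is needed.

\subsection{Multiplicative structure}
Both theorems will be obtained together with the following product formula, which is \cite[Proposition 2.3]{Go} and \cite[Theorem 1.3]{Tz}.

\begin{theo}\label{power}
There are series $A_1,\ldots,A_4\in1+x\QQ[[x]]$ such that, for all $S$ and $L$,
$$\sum_{r\geq0}T_r(\fourtop)\,x^r=A_1^{L^2}A_2^{LK}A_3^{c_1(S)^2}A_4^{c_2(S)}.$$
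\end{theo}

\subsection{Approach}
Consider a vector bundle on $S^r$ built by linear algebra from the $1$-jets of $L$ at the $r$ points. Call a subsheaf \emph{natural} if it is preserved by changes of local coordinates and of trivializations of $L$. Our main observation is that \emph{the Euler characteristic of any natural sheaf is a universal polynomial}. Indeed, all configurations of distinct points look alike, so away from the diagonals a natural sheaf is a bundle to which Riemann-Roch applies. By the Artin-Rees lemma, the error is made of natural sheaves on the diagonals, and these are copies of $S^{r-1}$.

It remains to express the number of nodal curves by such Euler characteristics. The $1$-jets of a single local section of $L$ at $r$ points satisfy relations when the points collide, and so they define a natural subsheaf $M$ of a bundle of rank $3r$. Let $M_i$ be the image of its $i$-th exterior power and $\fa$ its ideal of maximal minors. Blowing up $\fa$, we show that the number of $r$-nodal curves is
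$$\frac1{r!}\sum_{i=0}^{2r}(-1)^i\binom{3r-i}{r}\,\chi(S^r,\fa^nM_i)\qquad\text{for } n\gg0.$$
Theorems \ref{univ} and \ref{power} thus use only textbook tools: the lemmas of Nakayama and Artin-Rees, Serre vanishing, Riemann-Roch and Bertini's theorem. Theorem \ref{gyz} also uses the theorem of Bryan and Leung, as it does in \cite{Tz}.

Several ingredients are borrowed. The intersection number in Section \ref{count}, the dimension count which makes it enumerative, and the use of disjoint unions are due to \Gott\ \cite{Go}. The passage to Theorem \ref{gyz} follows \cite{Go,Tz}. Blowing up minors is the classical way to flatten a module, and Haiman \cite{Ha} describes the isospectral Hilbert scheme by a blow-up of this kind. Natural bundles are a standard notion in differential geometry \cite{KMS}. The induction is a d\'evissage in the sense of Grothendieck; related arguments along diagonals occur in the work of Scala \cite{Sc} and Okounkov \cite{Ok}. What we believe to be new is Theorem \ref{dev} and its application through the formula above.

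\subsection{Outline}
Section \ref{natural} proves universality for natural sheaves. Section \ref{count} relates these sheaves to nodal curves. Section \ref{final} deduces the three theorems.

\subsection{Notation and convention}
\begin{enumerate}
\item A \emph{pair} $(S,L)$ is a nonempty smooth complex projective surface, possibly disconnected, with a line bundle. Its \emph{Chern numbers} are $v(S,L)=(\fourtop)$, summed over the components.
\item $\cU_r$ is the finite-dimensional $\QQ$-vector space of functions on pairs of the form $P(v(S,L))$, where $P$ is a rational polynomial of degree at most $r$.
\item A curve is \emph{$r$-nodal} if it has exactly $r$ singular points and all of them are nodes. Such a curve is reduced. It is connected if it is an ample divisor on a connected surface.
\item The \emph{diagonals} of $S^r$ are the smooth subvarieties $\{p_i=p_j\}$, $i<j$. The complement of their union is $S^r_\circ$, and $\pr_i:S^r\to S$ are the projections.
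\end{enumerate}

\section{Natural sheaves on $S^r$}\label{natural}

\subsection{Outline}
We define natural sheaves and prove that their Euler characteristics are universal. All sheaves are algebraic, and the analytic topology serves only to compare different surfaces. We use freely that analytification is faithfully flat and commutes with finite direct images.

\subsection{Natural sheaves}
Let $J$ be the bundle of $1$-jets of $L$. Its fiber at $p$ is $L_p/\mathfrak m_p^2L_p$, and there is an exact sequence
$$0\to\Omega_S\otimes L\to J\to L\to0.$$
A \emph{frame} at $p$ is a basis of this fiber whose first two vectors lie in $\Omega_S\otimes L$. Frames form a principal bundle over $S$ under the stabilizer $\Gamma\subset\GL_3$ of a plane. Therefore a finite-dimensional algebraic representation $W$ of $\Gamma^r$ determines, for each pair, an associated vector bundle $W_S$ on $S^r$. We call $W$ a \emph{natural bundle}. Examples are $\pr_i^*J$, $\pr_i^*L$, $\pr_i^*\Omega_S$, and their sums, tensor products, and symmetric and exterior powers.

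A \emph{local isomorphism} from $(S,L)$ to $(S',L')$ is a biholomorphism $f:U\to U'$ between analytic open subsets, possibly disconnected, together with an isomorphism $L|_U\cong f^*L'$. It takes frames to frames, and so identifies $W_S$ over $U^r$ with $W_{S'}$ over $(U')^r$.

\begin{defn}
A \emph{natural sheaf} $F\subset W$ on $S^r$ consists of a natural bundle $W$ and a coherent subsheaf $F_S\subset W_S$ for each pair $(S,L)$, such that every local isomorphism identifies $F_S^{\mathrm{an}}|_{U^r}$ with $F_{S'}^{\mathrm{an}}|_{(U')^r}$. We write $\chi(F)$ for the function $(S,L)\mapsto\chi(S^r,F_S)$.
\end{defn}

The ideal of a diagonal is a natural subsheaf of $\cO$. Sums and intersections of two natural subsheaves of $W$ are natural, and so are their products with natural ideals.

\begin{lemm}\label{homog}\
\begin{enumerate}
\item Any $k$ distinct framed points of $(S,L)$ are carried to any $k$ distinct framed points of $(S',L')$ by a local isomorphism.
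\item An inclusion between natural subsheaves of $W$ which holds for one pair holds for all pairs.
\end{enumerate}
\end{lemm}

\begin{proof}
Every frame at $p$ consists of the jets of $z_1e$, $z_2e$, $e$, for some local generator $e$ of $L$ and some coordinates $z_1,z_2$ centered at $p$. Matching these data on small disjoint balls proves (1). For (2), take any point of $S^r$ and apply (1) to its distinct entries. The point then lies in $U^r$ for some local isomorphism to the given pair, so the inclusion holds near it.
\end{proof}

\subsection{Theorem}
The goal of this section is the following statement.

\begin{theo}\label{dev}
If $F$ is a natural sheaf on $S^r$, $r\geq1$, then $\chi(F)\in\cU_r$.
\end{theo}

We prepare the proof with three lemmas.

\begin{lemm}\label{bundle}
If $W$ is a natural bundle on $S^r$, then $\chi(W)\in\cU_r$.
\end{lemm}

\begin{proof}
The group $\Gamma$ deformation retracts onto $\GL_2\times\GL_1$. So $\mathrm{ch}(W_S)$ is a polynomial, depending only on $W$, in the Chern classes of the bundles $\pr_i^*\Omega_S$ and $\pr_i^*L$. The Todd class of $S^r$ is also a fixed polynomial in these classes. The integral over $S^r$ of a monomial in them is zero or a product of $r$ Chern numbers, up to sign. Now apply the Hirzebruch-Riemann-Roch theorem.
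\end{proof}

\begin{lemm}\label{generic}
For a natural sheaf $F\subset W$ there is a subrepresentation $W'\subset W$ such that $F_S\subset W'_S$ for every pair, with equality over $S^r_\circ$.
\end{lemm}

\begin{proof}
Choose a point of $S^r_\circ$ and a frame at each of its entries. This identifies the fiber of $W_S$ with $W$. Let $W'\subset W$ be the image of the fiber of $F_S$. By Lemma \ref{homog}(1), $W'$ does not depend on the pair, the point or the frames. In particular it is $\Gamma^r$-invariant. The map from $F_S$ to the vector bundle $W_S/W'_S$ vanishes on all fibers over the dense open set $S^r_\circ$, hence is zero. Thus $F_S\subset W'_S$, and Nakayama's lemma gives equality over $S^r_\circ$.
\end{proof}

\begin{lemm}\label{artinrees}
Let $I$ be the ideal of a diagonal, and let $F'\subset F\subset W$ be natural sheaves on $S^r$ with $IF\subset F'$. Then $\chi(F)-\chi(F')$ is an integer linear combination of Euler characteristics of natural sheaves on $S^{r-1}$.
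\end{lemm}

\begin{proof}
Identify the diagonal with $S^{r-1}$, and let $i$ index the repeated point. Then
$$I^kW/I^{k+1}W=\mathrm{Sym}^k(\pr_i^*\Omega_S)\otimes W|_{S^{r-1}}$$
compatibly with local isomorphisms, and the right side is a natural bundle on $S^{r-1}$. Its subsheaf
$$\gr^kF=(F\cap I^kW)/(F\cap I^{k+1}W)$$
is therefore a natural sheaf on $S^{r-1}$, and so is $\gr^kF'$.

For the pair $(\PP^2,\cO)$, the Artin-Rees lemma gives an integer $N$ with $F\cap I^NW\subset IF$. By Lemma \ref{homog}(2) the same $N$ works for all pairs. Since $IF\subset F'\subset F$, we get $F\cap I^NW=F'\cap I^NW$. Hence
\[\chi(F)-\chi(F')=\sum_{k=0}^{N-1}\big(\chi(\gr^kF)-\chi(\gr^kF')\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dev}]
We use induction on $r$. By Lemma \ref{generic} we may assume that $F=W$ over $S^r_\circ$. If $r=1$, then $F=W$ and Lemma \ref{bundle} applies.

Let $r\geq2$. The sheaf $W/F$ is supported on the union of the diagonals. So for the pair $(\PP^2,\cO)$ there are ideals $I_1,\ldots,I_m$ of diagonals, with repetitions allowed, such that $I_1\cdots I_mW\subset F$. By Lemma \ref{homog}(2) this holds for all pairs. The natural sheaves $F^{(a)}=F+I_1\cdots I_aW$ satisfy
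$$W=F^{(0)}\supset F^{(1)}\supset\cdots\supset F^{(m)}=F,\qquad I_aF^{(a-1)}\subset F^{(a)}.$$
By Lemma \ref{artinrees} and induction, $\chi(W)-\chi(F)\in\cU_{r-1}$. Lemma \ref{bundle} now gives $\chi(F)\in\cU_r$.
\end{proof}

\section{Euler characteristic formula}\label{count}

\subsection{The enumerative number $d_r(S,L)$}
Let $(S,L)$ be any pair and $r\geq1$. Let $Z_i\subset S\times S^r$ be the subscheme defined by the square of the ideal of the graph of $\pr_i$, and let $Z$ be the scheme-theoretic union of $Z_1,\ldots,Z_r$. We write $\rho$ for any projection which forgets the first factor $S$, and $L$ also for the pullback of $L$ from that factor. The map $\rho:Z\to S^r$ is finite, and we put
$$M=\rho_*(L|_Z)\ \subset\ \cJ=\bigoplus_{i=1}^r\rho_*(L|_{Z_i})=\bigoplus_{i=1}^r\pr_i^*J.$$
The bundle $\cJ$ has rank $3r$. Over $S^r_\circ$ the $Z_i$ are disjoint, so $M=\cJ$ there.

Let $M_i$ be the image of $\Lambda^iM\to\Lambda^i\cJ$, and define the ideal $\fa$ by $M_{3r}=\fa\cdot\Lambda^{3r}\cJ$. Locally, $\fa$ is generated by the maximal minors of a matrix whose columns generate $M$. For an analytic open set $U\subset S$, the part of $Z$ over $U^r$ lies in $U\times U^r$ and depends only on $U$. Hence $M$ is a natural sheaf, and so are all the sheaves $\fa^nM_i\subset\Lambda^i\cJ$.

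Let $\pi:Y\to S^r$ be the blow-up of $\fa$. It is a disjoint union of projective varieties of dimension $2r$, and contains $S^r_\circ$ as a dense open set. Let $E$ be the image of $\pi^*M\to\pi^*\cJ$. Restricting sections to $Z$ gives a map $H^0(S,L)\otimes\cO_Y\to E$, which over $S^r_\circ$ takes a section to its $1$-jets at the $r$ points.

\begin{lemm}\label{E}
The sheaf $E$ is locally free of rank $3r$. If $L$ is $(3r-1)$-very ample, then $H^0(S,L)$ generates $E$.
\end{lemm}

\begin{proof}
The ideal $\fa\cO_Y$ is invertible, so near any point of $Y$ it is generated by one of the maximal minors. By Cramer's rule, the corresponding $3r$ columns form a basis of $E$.

Let $Z'\subset S\times Y$ be the scheme-theoretic union of the pullbacks of the $Z_i$. Finite direct images are exact and commute with arbitrary base change. Therefore $E=\rho_*(L|_{Z'})$, and the fiber of $E$ at $y$ is $H^0(L|_{Z'_y})$. The subscheme $Z'_y\subset S$ thus has length $3r$, and $H^0(S,L)$ surjects onto this fiber.
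\end{proof}

\begin{defn}
Set $d_0(S,L)=1$, and $\displaystyle d_r(S,L)=\frac1{r!}\int_Yc_{2r}(E)$ for $r\geq1$.
\end{defn}

This is \Gott's integral \cite[Definition 5.1]{Go}, written on $Y$ instead of on a subvariety of the Hilbert scheme. The next statement is a version of \cite[Proposition 5.2]{Go}.

\begin{prop}\label{enum}
Let $r\geq1$, let $L$ be $(3r+2)$-very ample, and put $g=\dim|L|-r$. Then a general $\PP^r\subset|L|$ contains exactly $d_r(S,L)$ curves which are $r$-nodal. The same is true of the system of curves through $g$ general points of $S$.
\end{prop}

\begin{proof}
The map $H^0(S,L)\otimes\cO_Y\to E$ defines a section $\sigma$ of $E\boxtimes\cO(1)$ on $Y\times|L|$. By Lemma \ref{E} its zero scheme $X$ is a projective bundle over $Y$, of pure dimension $g$. The fiber over $(p_1,\ldots,p_r)\in S^r_\circ$ consists of the curves singular at every $p_i$.

Let $X'\subset X$ be the smooth open set where the $p_i$ are distinct and are nodes of the curve. Prescribing the $2$-jet of a section at one $p_i$ and its $1$-jets at the others involves a subscheme of length $3r+3$, so these jets can be chosen freely. Hence $X'$ is dense in every fiber over $S^r_\circ$, and $\dim(X\setminus X')<g$. Being singular at $r+1$ given points also imposes $3r+3$ independent conditions. So the curves with more than $r$ singular points, which include the nonreduced ones, form a set of dimension at most $2(r+1)+\dim|L|-3(r+1)=g-1$.

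Let $B\subset|L|$ be the union of the closure of this set and the image of $X\setminus X'$. Then $\dim B<g$. Over $|L|\setminus B$ the scheme $X$ is smooth, and its points are exactly the $r$-nodal curves with an ordering of their nodes.

A general $\PP^r$ misses $B$, and by Bertini's theorem its preimage in $X$ is finite and reduced. This preimage is the zero scheme of $\sigma$ on $Y\times\PP^r$, and it lies in the smooth locus. Its cardinality is therefore
$$\int_{Y\times\PP^r}c_{3r}(E\boxtimes\cO(1))=\int_Yc_{2r}(E)=r!\,d_r(S,L),$$
and each $r$-nodal curve is counted $r!$ times.

For the last assertion, note that passing through a general point lowers the dimension of any nonempty closed subset of $|L|$. So the curves through $g$ general points form a $\PP^r$ which misses $B$. Its preimage in $X$ is a general fiber of
$$\{(y,C,u_1,\ldots,u_g)\ :\ (y,C)\in X,\ C\notin B,\ u_j\in C\}\longrightarrow S^g.$$
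The source is flat over an open subset of $X'$ with reduced fibers $C^g$, so it is reduced of dimension $2g$. In characteristic zero the general fiber is then finite and reduced, and the same count applies.
\end{proof}

\subsection{The formula}
We now express $d_r$ by natural sheaves. No positivity of $L$ is required.

\begin{theo}\label{formula}
For each pair $(S,L)$, each $r\geq1$ and all sufficiently large $n$,
\begin{equation}\label{eq:formula}
r!\,d_r(S,L)=\sum_{i=0}^{2r}(-1)^i\binom{3r-i}{r}\,\chi(S^r,\fa^nM_i).
\end{equation}
\end{theo}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_{3r}$ be the Chern roots of $E$, and let $\varepsilon_k$ denote the $k$-th elementary symmetric polynomial. Then $\mathrm{ch}(\Lambda^iE)=\varepsilon_i(e^{\alpha_1},\ldots,e^{\alpha_{3r}})$, and expanding the products gives
$$\varepsilon_{2r}(e^{\alpha_1}-1,\ldots,e^{\alpha_{3r}}-1)=\sum_{i=0}^{2r}(-1)^i\binom{3r-i}{r}\mathrm{ch}(\Lambda^iE).$$
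The left side is $c_{2r}(E)$ plus terms of degree greater than $2r=\dim Y$. This remains true after multiplication by the Chern character of $\cO_Y(n)=\fa^n\cO_Y$. The Riemann-Roch theorem for possibly singular varieties \cite[Theorem 18.3 and Corollary 18.3.1]{Fu} says that $\chi(Y,V)=\int\mathrm{ch}(V)\cap\mathrm{Td}(Y)$ for a vector bundle $V$, where $\mathrm{Td}(Y)$ is $[Y]$ plus classes of lower dimension. Hence, for every $n$,
$$\int_Yc_{2r}(E)=\sum_{i=0}^{2r}(-1)^i\binom{3r-i}{r}\,\chi\big(Y,(\Lambda^iE)(n)\big).$$

The map $\Lambda^iE\to\pi^*\Lambda^i\cJ$ is an isomorphism over $S^r_\circ$, so it is injective, and its image is that of $\pi^*M_i$. Thus $\Lambda^iE$ is the sheaf on $Y=\mathrm{Proj}\bigoplus_n\fa^n$ associated with the finitely generated graded module $\bigoplus_n\fa^nM_i$. By Serre's theorems \cite[2.2.1 and 2.3.1]{EGA}, for large $n$ the direct image of $(\Lambda^iE)(n)$ is $\fa^nM_i$ and its higher direct images vanish. So $\chi(Y,(\Lambda^iE)(n))=\chi(S^r,\fa^nM_i)$.
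\end{proof}

\begin{coro}\label{poly}
The function $d_r$ belongs to $\cU_r$.
\end{coro}

\begin{proof}
Let $f_n$ be the right side of \eqref{eq:formula}, as a function on pairs. By Theorem \ref{dev}, $f_n\in\cU_r$ for all $n$. Since $\cU_r$ is finite-dimensional, there is a finite set of pairs on which its elements are determined by their values. Choose $n_0$ so that \eqref{eq:formula} holds for these pairs whenever $n\geq n_0$. Then $f_n=f_{n_0}$ for all $n\geq n_0$, and \eqref{eq:formula} gives $r!\,d_r=f_{n_0}$ on every pair.
\end{proof}

\section{Universality theorems and generating functions}\label{final}

\subsection{Outline}
Put $\phi(S,L)=\sum_{r\geq0}d_r(S,L)x^r$. Disjoint unions show that $\log\phi$ is linear in the Chern numbers, which gives Theorems \ref{power} and \ref{univ}. K3 surfaces then determine two of the four resulting series.

\subsection{Proof of Theorem \ref{power} and Theorem \ref{univ}}

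\begin{prop}\label{mult}
There are $A_1,\ldots,A_4\in1+x\QQ[[x]]$ such that every pair satisfies
$$\phi(S,L)=A_1^{L^2}A_2^{LK}A_3^{c_1(S)^2}A_4^{c_2(S)}.$$
\end{prop}

\begin{proof}
Suppose $(S,L)=(S',L')\sqcup(S'',L'')$. Then $S^r$ is the disjoint union, over $a+b=r$, of $\binom ra$ copies of $(S')^a\times(S'')^b$. On each copy, omitting pullbacks, we have $M=M'\oplus M''$ and $\fa=\fa'\fa''$. Blowing up this product amounts to blowing up its two factors in turn. The result is $Y'\times Y''$, with $E=E'\oplus E''$. By the Whitney formula, the copy contributes $a!\,d_a(S',L')\cdot b!\,d_b(S'',L'')$ to $r!\,d_r(S,L)$. Therefore
$$\phi(S,L)=\phi(S',L')\,\phi(S'',L'').$$

By Corollary \ref{poly} we can write $\log\phi(S,L)=\sum_{r\geq1}P_r(v)x^r$, where $v=v(S,L)$ and the $P_r$ are polynomials. Taking $m$ disjoint copies of $(S,L)$ gives $P_r(mv)=mP_r(v)$ for all $m\geq1$. Comparing coefficients of $m$, we see that $P_r(v)=\ell_r(v)$, where $\ell_r$ is the homogeneous linear part of $P_r$. Now let $\log A_j=\sum_{r\geq1}\ell_r(\mathbf e_j)x^r$, where $\mathbf e_1,\ldots,\mathbf e_4$ is the standard basis of $\QQ^4$.
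\end{proof}

\begin{proof}[Proof of Theorems \ref{power} and \ref{univ}]
Define polynomials $T_r$ by
$$\sum_{r\geq0}T_r\,x^r=\exp\Big(\sum_{r\geq1}\ell_r\,x^r\Big).$$
Then Theorem \ref{power} holds, and $T_r(v(S,L))=d_r(S,L)$ for every pair. By Proposition \ref{enum} this is the number of $r$-nodal curves when $L$ is $(3r+2)$-very ample. Finally, $T_r$ is $\ell_1^r/r!$ plus terms of lower degree. The form $\ell_1$ is nonzero because $d_1=\int_Sc_2(J)=3L^2+2LK+c_2(S)$. So $\deg T_r=r$.
\end{proof}

\begin{rem}
The following two observations are not used in the proofs.

(1) Theorem \ref{univ} determines $T_r$, so our polynomials are those of \cite{Tz}. Indeed, suppose a polynomial vanishes on $v(S,L)$ whenever $S$ is connected and $L$ is $k$-very ample. For any $L$ and any ample $H$, its value on $v(S,L\otimes H^n)$ is a polynomial in $n$ which vanishes for $n\gg0$, hence also for $n=0$. Now take the product of a curve of genus $g$ with $\PP^1$, blow up $m$ points, and pull back a line bundle of bidegree $(a,b)$. The resulting vectors $(2ab,\,(2g-2)b-2a,\,8-8g-m,\,4-4g+m)$ are Zariski dense.

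(2) Deformation theory is needed only to weaken the hypothesis to $r$-very ampleness, as in \cite{KST}. Under that hypothesis, \cite[Proposition 2.1]{KST} (see also \cite[Theorem 2.2]{BD}) says that each member of a general $\PP^r$ is reduced, and either has total $\delta$-invariant less than $r$ or is $r$-nodal of multiplicity one. Multiplicity one means that no other member passes through all of its nodes. Let $(y,C)$ be a zero of $\sigma$ on $Y\times\PP^r$. Near $y$, the bundle $E$ is generated by finitely many sections of $L$ over an affine open set containing the entries of $\pi(y)$. On that open set, $C$ is therefore a limit of curves singular at $r$ distinct points which tend to $\pi(y)$. By upper semicontinuity of $\delta$ \cite[Theorem II.2.54]{GLS}, $C$ is $r$-nodal and $\pi(y)$ lists its nodes. This zero is reduced, because the Hessians at the nodes are nondegenerate and $C$ has multiplicity one. So the number of $r$-nodal curves is again $d_r(S,L)$.
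\end{rem}

\subsection{Proof of the \Gott-Yau-Zaslow formula}
Let $(S,L)$ be a very general primitively polarized K3 surface with $L^2=2h-2$, $h\geq2$. Then $\mathrm{Pic}\,S=\ZZ L$, $\dim|L|=h$ and $v(S,L)=(2h-2,0,0,24)$. We use two published results about these pairs.
\begin{enumerate}
\item[(a)] For $0\leq r\leq h$, the number of $r$-nodal curves in $|L|$ through $h-r$ general points is the coefficient of $q^r$ in $(DG_2/q)^{h-r}\,q/\Delta$. This is the theorem of Bryan and Leung \cite[Theorem 1.1 and Section 3]{BL}. That all the curves they count are nodal is \cite[Corollary 1.2]{Ch}.
\item[(b)] If $L^2>4k+4$, then $L$ is $k$-very ample. This is a special case of Knutsen's criterion \cite[Theorem 1.1]{Kn}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{gyz}]
Substitute $x=DG_2=q+6q^2+\cdots$, so that $\QQ[[x]]=\QQ[[q]]$. By the formulas of Noether and Riemann-Roch, $(K^2,LK,\chi(L),\chi(\cO_S))$ is obtained from $v(S,L)$ by an invertible linear map. So Theorem \ref{power} gives $B_1,\ldots,B_4\in1+q\QQ[[q]]$ with
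\begin{equation}\label{eq:B}
\sum_{r\geq0}T_r(v(S,L))\,x^r=B_1^{K^2}B_2^{LK}B_3^{\chi(L)}B_4^{\chi(\cO_S)}.
\end{equation}
For the K3 pairs above, the right side is $B_3^{h+1}B_4^2$. We compare it with
$$\Phi_h=\frac{(x/q)^{h+1}}{\Delta\,Dx/q^2}.$$
Since $dx=Dx\,dq/q$, the coefficient of $x^r$ in $\Phi_h$ is
$$\operatorname*{Res}_{x=0}\ \Phi_h\frac{dx}{x^{r+1}}
=\operatorname*{Res}_{q=0}\ \Big(\frac xq\Big)^{h-r}\frac q\Delta\,\frac{dq}{q^{r+1}},$$
which is the number in (a). Fix $r$ and let $h$ be large. By (b) and Proposition \ref{enum}, this number is $d_r(S,L)$, the coefficient of $x^r$ in $B_3^{h+1}B_4^2$. Both coefficients are polynomials in $h$, so they agree for all integers $h$. Thus $B_3^{h+1}B_4^2=\Phi_h$ for every $h\in\ZZ$. Taking $h=-1$ and then $h=0$, we find
$$B_4=(\Delta\,D^2G_2/q^2)^{-1/2},\qquad B_3=DG_2/q.$$
With these values, \eqref{eq:B} is the required formula.
\end{proof}

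\end{document}
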